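\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ot}{\mathbf{o}}
\newcommand{\lex}{<_\ell}
\newcommand{\ooo}{\omega^{\omega^\omega}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\qin}{q_{\mathrm{in}}}
\newcommand{\qout}{q_{\mathrm{out}}}

\title{Petri Net Ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \textbf{Petri net ordinal} is the order type of a Petri net language that is
well-ordered by the lexicographic order. We prove that the ordinals obtained
with $d$ counters are exactly those less than $\omega^{\omega^{d+1}}$, and that
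every scattered language accepted with $d$ counters has Hausdorff rank less
than $\omega^{d+1}$. Hence the Petri net ordinals are exactly the ordinals less
than $\ooo$.
\end{abstract}

\section{Introduction}

A language over an ordered alphabet carries a linear order, the lexicographic
one. A machine accepting the language is thus a finite description of a
countable linear order, and the ordinals that can be described in this way
measure the strength of a class of machines.

For example, the regular language $(1^*0)^n$ has order type $\omega^n$. With a
counter, a machine can read $n$ from its input and accept
\[
\bigcup_{n\ge 0} 1^n0\,(1^*0)^n,
\]
whose order type is $1+\omega+\omega^2+\cdots=\omega^\omega$. With a second
counter, it can refill the first counter from the input whenever it decrements
the second, and this leads to $\omega^{\omega^2}$. Neither machine needs to test
a counter for zero before the end of its input.

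We call a finite automaton with $d$ nonnegative counters and no zero tests a
\emph{$d$-counter net}. It may be nondeterministic, it may have silent
transitions, and it accepts in a final state with all counters empty. These
devices are also known as labeled vector addition systems with states, or
partially blind multicounter machines. The languages they accept are the Petri
net languages \cite{Greibach}.

The well-ordered regular languages have the order types less than
$\omega^\omega$ \cite{Heilbrunner,BloomChoffrut}. Bloom and \'Esik
\cite{BEord} showed that the ordinals defined by first-order recursion schemes
are those less than $\ooo$, and \'Esik and Iv\'an \cite{EI} proved the same
bound for all context-free languages. The tree automatic ordinals also end at
$\ooo$ \cite{Delhomme}. The result closest to ours is due to Iv\'an
\cite{Ivan}, who confirmed a conjecture of Kuske \cite{Kuske}: scattered
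one-counter languages have Hausdorff rank less than $\omega^2$, so that
one-counter ordinals are less than $\omega^{\omega^2}$.

These results give upper bounds for nets with at most one counter. With two
counters, nets accept languages that are not context-free, and their
reachability sets are in general not semilinear once there are three. The
question for several counters is the natural next one, although we have not
found it posed in print, and we know of no earlier upper bound. Our aim is to
answer it for every number of counters. We show that the ordinals of
$d$-counter nets are exactly those less than $\omega^{\omega^{d+1}}$. The upper
bound depends only on the dimension of the vector spaces spanned by the cycles
of the net, which may be much smaller than $d$.

The proof combines two methods. In the ordinal grammars of \cite{BEord}, the
words that can be pumped to the left of a nonterminal are powers of one
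primitive word $z$, and the language is analyzed by cutting it along
$z^\omega$. The corresponding statement for the cycles of a net is false, since
the counters may prevent two cycles from being repeated freely. We show that it
holds for the first strongly connected component that reads input, unless that
component can be replaced by simpler ones. The replacements, and the
construction of runs when none applies, adapt the decomposition of Mayr,
Kosaraju and Lambert \cite{Mayr,Kosaraju,Lambert}. Our measure of simplicity is
the rank function of Leroux and Schmitz \cite{LS}, restricted to the components
that read input.

The paper has the following structure. Section~\ref{sec-basics} contains the
definitions and two known facts on runs. In Section~\ref{sec-lower} we
construct a $d$-counter net for each ordinal less than
$\omega^{\omega^{d+1}}$. Section~\ref{sec-upper} proves the upper bound and the
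main theorem. Section~\ref{sec-conclude} lists some open problems, and an
appendix proves one of the two known facts in the form that we need.

\section{Linear orders, languages, and nets}\label{sec-basics}

\subsection{Linear orders}

A linear order is \textbf{scattered} if the rationals do not embed in it. Let
$\cH_0$ be the class of finite linear orders. For $\alpha>0$, let $\cH_\alpha$
consist of the finite sums of orders of the form $\sum_{i\in\Z}P_i$, where each
$P_i$ is in $\bigcup_{\beta<\alpha}\cH_\beta$. By Hausdorff's theorem, a
countable order is scattered if and only if it belongs to some $\cH_\alpha$;
see \cite{Rosenstein}. The least such $\alpha$ is its \textbf{Hausdorff rank}.
(Other common conventions change the rank by at most one.)

\begin{lemma}\label{lem-rank}
A well-order in $\cH_\alpha$ has order type less than $\omega^{\alpha+1}$.
\end{lemma}

\begin{proof}
This is clear for $\alpha=0$. Let $\alpha>0$. If $\sum_{i\in\Z}P_i$ is
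well-ordered, then only finitely many $P_i$ with $i<0$ are nonempty. By
induction each $P_i$ has type less than $\omega^\alpha$, so the sum has type at
most $\omega^\alpha$. A finite sum of such orders has type less than
$\omega^{\alpha+1}$.
\end{proof}

\subsection{Languages}

Let $\Sigma$ be a finite, linearly ordered alphabet. We write $u\lex v$ if $u$
is a proper prefix of $v$, or if $u$ has the smaller letter at the first
position where the two words differ. Languages are always ordered by $\lex$,
and $\ot(L)$ is the order type of $L$. For a word $v$, the \textbf{cone}
$L_v=L\cap v\Sigma^*$ is an interval of $L$.

\begin{definition}
A language $L$ has a \textbf{fork} if there are a word $u$ and distinct words
$w_1,w_2$ of equal length such that every word in $u\{w_1,w_2\}^*$ is a prefix
of a word of $L$.
\end{definition}

If $L$ has no fork, then no subset of $L$ has one.

\begin{lemma}\label{lem-fork}
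A scattered language has no fork.
\end{lemma}

\begin{proof}
Suppose that $u,w_1,w_2$ form a fork, with $w_1\lex w_2$. The language
$u\{w_1w_1,w_2w_2\}^*w_1w_2$ is ordered like the nodes of the infinite binary
tree in infix order, hence densely. None of its words is a prefix of another.
So, extending each of them to a word of $L$, we embed a dense order in $L$.
\end{proof}

We will bound ranks by means of the following classes, which are a form of the
Cantor--Bendixson hierarchy.

\begin{definition}
$\cD_0$ is the class of finite languages. For $\alpha>0$, a language $L$ is in
$\cD_\alpha$ if there is a finite set $F$ of infinite words such that
$L_v\in\bigcup_{\beta<\alpha}\cD_\beta$ whenever $v$ is not a prefix of a member
of $F$.
\end{definition}

\begin{lemma}\label{lem-D}
The classes $\cD_\alpha$ increase with $\alpha$ and are closed under subsets and
finite unions. Every language in $\cD_\alpha$ is scattered, of rank at most
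$\alpha$.
\end{lemma}

\begin{proof}
We argue by induction on $\alpha$, the case $\alpha=0$ being clear. For a subset
we keep the set $F$, and for a union we take the union of the sets $F$. A
language in an earlier class is in $\cD_\alpha$ with $F=\emptyset$.

Let $L\in\cD_\alpha$, and choose $n$ so that distinct members of $F$ have
distinct prefixes of length $n$. Then $L$ is a finite sum of single words and of
cones $L_v$ with $|v|=n$. If $v$ is not a prefix of a member of $F$, then $L_v$
has rank less than $\alpha$. Otherwise $v$ is a prefix of exactly one
$\xi=a_1a_2\cdots$ in $F$. In this case $L_v$ consists of some prefixes of
$\xi$, and of the cones $L_{a_1\cdots a_mb}$ with $m\ge n$ and $b\ne a_{m+1}$,
all of rank less than $\alpha$. The prefixes and the cones with $b<a_{m+1}$
form a sum indexed by a subset of $\omega$. They are followed by the cones with
$b>a_{m+1}$, which form a sum indexed by a subset of the reverse of $\omega$.
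Thus $L\in\cH_\alpha$.
\end{proof}

\subsection{Nets}

A \textbf{$d$-counter net} $V=(Q,T,\qin,\qout)$ has a finite set $Q$ of states,
an initial and a final state, and a finite set
\[
T\subseteq Q\times(\Sigma\cup\{\epsilon\})\times\Z^d\times Q
\]
of transitions. The second entry of a transition $t$ is its \textbf{label}
$\lambda(t)$, and the third is its \textbf{effect} $\Delta(t)$.

A \textbf{path} is a path in the underlying graph, with no condition on the
counters. A \textbf{cycle} is a closed path, not necessarily simple. We extend
$\lambda$ to paths by concatenation and $\Delta$ by addition. The
\textbf{Parikh vector} $\varphi(\sigma)\in\N^T$ counts the occurrences of each
transition in the path $\sigma$, and $\Delta$ extends linearly to $\Z^T$.

A path $\sigma$ is \textbf{enabled at $x\in\N^d$ on the counter $i$} if
$x(i)+\Delta(\sigma')(i)\ge0$ for all prefixes $\sigma'$ of $\sigma$. A path
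from $p$ to $q$ which is enabled at $x$ on all counters is a \textbf{run} from
$(p,x)$ to $(q,x+\Delta(\sigma))$. A run from $(\qin,0)$ to $(\qout,0)$ is
\textbf{accepting}, and $L(V)$ is the set of labels of accepting runs. Other
initial and final vectors, and acceptance by final state alone, can be
simulated by silent transitions without new counters.

The \textbf{reverse} of a net is obtained by reversing its transitions and
negating their effects. Its runs are those of the original net, read backwards.

We need two known facts. The first comes from the well-quasi-order on runs of
Jan\v car \cite{Jancar} and Leroux \cite{Leroux}, and is proved in the Appendix.

\begin{lemma}\label{lem-amalg}
Suppose that for each $n\geq 1$ there is a run from $(r,0)$ to $(p,x_n)$. Then
there is an infinite set of indices such that, for any $m<n$ in this set,
$x_m\le x_n$ and there is a run from $(r,0)$ to $(p,x_m+k(x_n-x_m))$ for every
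$k\in\N$.
\end{lemma}

\begin{lemma}[Karp and Miller \cite{KM}]\label{lem-KM}
Let $H$ be a set of counters. Suppose that for every $n$ there is a run from
$(p,x)$ along which each counter in $H$ exceeds $n$ at some moment. Then for
every $M$ there is a run from $(p,x)$ at whose end all counters in $H$ are at
least $M$.
\end{lemma}

\begin{proof}
The coverability graph of $(p,x)$ is a finite graph whose nodes carry vectors
in $(\N\cup\{\omega\})^d$. Every run from $(p,x)$ is traced by a path in this
graph whose finite entries are the true counter values, and along which an
entry $\omega$ is never lost. Moreover, the counters with entry $\omega$ at any
one node can be made arbitrarily large simultaneously by runs from $(p,x)$.
Take $n$ larger than all finite entries. The last node of the corresponding
path has $\omega$ in every coordinate of $H$.
\end{proof}

\section{Ordinals accepted with $d$ counters}\label{sec-lower}

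We use the counters to hold the coefficients of an ordinal in Cantor normal
form. For $c\in\N^{d+1}$, put
\[
\|c\|=\omega^{d}\cdot c(d+1)+\cdots+\omega\cdot c(2)+c(1).
\]
Let $e_1,\ldots,e_{d+1}$ be the unit vectors, and let $e_0=0$. If $c(i)>0$ and
$n\in\N$, then the vector $c[i,n]=c-e_i+ne_{i-1}$ satisfies
$\|c[i,n]\|<\|c\|$. So we may define languages over the alphabet
$\{0<1<\cdots<d+1\}$ by recursion on $\|c\|$:
\begin{equation}\label{eq-K}
K(c)=\{0\}\ \cup\ \bigcup_{i:\,c(i)>0}\ \bigcup_{n\ge0}\ i\,1^n0\,K(c[i,n]).
\end{equation}

\begin{lemma}\label{lem-K}
$K(c)$ is well-ordered, and $\ot(K(c))\ge\omega^{\|c\|}$.
\end{lemma}

\begin{proof}
We use induction on $\|c\|$. The terms of (\ref{eq-K}) are intervals, ordered
first by $i$ and then by $n$. Hence $K(c)$ is a well-ordered sum of
well-orders. If $c=0$, its type is $1$. Otherwise let $i$ be least with
$c(i)>0$, and write $\|c\|=\beta+\omega^{i-1}$, where $\beta=\|c-e_i\|$. If
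$i=1$, then $\ot(K(c))\ge\omega^\beta\cdot\omega=\omega^{\|c\|}$. If $i>1$,
then $\|c[i,n]\|=\beta+\omega^{i-2}\cdot n$, and
\[
\ot(K(c))\ \ge\ \sup_n\omega^{\beta+\omega^{i-2}\cdot n}\ =\ \omega^{\|c\|}.
\qedhere
\]
\end{proof}

\begin{proposition}\label{prop-lower}
Every ordinal less than $\omega^{\omega^{d+1}}$ is the order type of the
language of a $d$-counter net over $\{0,1\}$.
\end{proposition}

\begin{proof}
Fix $k$. The language $K(ke_{d+1})$ is accepted by the following net. The first
$d$ entries of $c$ are held in the counters. The last entry never increases, so
it is held in the state. In its main state, the net may read a letter $i>0$ and
decrement entry $i$. It then reads $1^n0$, incrementing entry $i-1$ for each
$1$ if $i>1$, and returns to its main state. In the main state it may also read
$0$ and pass to the final state, where silent loops empty the counters.

By Lemma~\ref{lem-K}, we obtain well-ordered languages of type at least
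$\omega^{\omega^d\cdot k}$, and these ordinals are cofinal in
$\omega^{\omega^{d+1}}$. A proper initial segment of a well-ordered language
$L$ has the form $L\cap\{w:w\lex v\}$, and intersection with a regular language
needs no new counters. Finally, the coding $i\mapsto1^i0$ preserves $\lex$ and
needs only new states.
\end{proof}

\section{A bound on the ordinals of nets}\label{sec-upper}

\subsection{The weight of a net}

A \textbf{component} of a net is a strongly connected component $C$ of its
graph, together with the set $T_C$ of transitions that have both ends in $C$.
It is \textbf{visible} if some transition in $T_C$ has a nonempty label.

For a set $S$ of transitions, let $W(S)\subseteq\Q^d$ be the space spanned by
the effects of the cycles that use only transitions in $S$. The
\textbf{dimension} of $C$ is the dimension of $W(T_C)$. The largest dimension
of a component is the \textbf{geometric dimension} of the net (see
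\cite{LS,Zheng}). It is at most $d$.

\begin{definition}
Let $n_i$ be the total number of transitions in the visible components of
dimension $i$. The \textbf{weight} of the net $V$ is the ordinal
\[
\mu(V)=\omega^d\cdot n_d+\cdots+\omega\cdot n_1+n_0.
\]
\end{definition}

If $V$ has geometric dimension $g$, then $\mu(V)<\omega^{g+1}$. If $\mu(V)=0$,
then no cycle reads a letter, and $L(V)$ is finite.

Components that read nothing do not contribute to the weight. For this reason,
fixing a prefix of the input does not increase it.

\begin{lemma}\label{lem-cone}
For each net $V$ and word $v$ there is a net $V_v$ with $L(V_v)=L(V)_v$ and
$\mu(V_v)\le\mu(V)$. The inequality is strict if $V$ has a visible component
$C$ such that no path from $\qin$ to a state of $C$ has its label in
$v\Sigma^*$.
\end{lemma}

\begin{proof}
The states of $V_v$ are the pairs $(r,m)$ with $r\in Q$ and $0\le m\le|v|$.
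Silent transitions leave $m$ unchanged. When $m<|v|$, a transition with a
letter is allowed only if this is letter number $m+1$ of $v$, and it increases
$m$ by one. When $m=|v|$, all transitions are allowed and leave $m$ unchanged.
The initial state is $(\qin,0)$ and the final state is $(\qout,|v|)$. Delete
every transition that lies on no path from the initial state.

A component with $m<|v|$ is not visible. The visible components with $m=|v|$
are copies of distinct visible components of $V$, namely of those that can be
reached from $\qin$ by a path with label in $v\Sigma^*$.
\end{proof}

A net is a \textbf{chain} if its components can be listed as $C_0,\ldots,C_k$
so that $C_0=\{\qin\}$ and $C_k=\{\qout\}$ have no transitions, and the only
transitions outside the components are $b_1,\ldots,b_k$, where $b_j$ leads from
$C_{j-1}$ to $C_j$. We call the $b_j$ \textbf{bridges}.

\begin{lemma}\label{lem-chain}
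$L(V)$ is a finite union of languages of chains of weight at most $\mu(V)$.
\end{lemma}

\begin{proof}
Add a new initial and a new final state, attached to the old ones by silent
transitions of effect $0$. An accepting run passes through a sequence of
distinct components, joined by single transitions. There are finitely many such
sequences, and each determines a chain.
\end{proof}

\subsection{The first visible component}\label{sec-first}

\emph{Throughout this subsection, $V$ is a chain of positive weight and $C$ is
its first visible component.} Let $p$ be the target of the bridge entering $C$,
and let $q$ be the source of the bridge leaving it. Every accepting run factors
as
\[
\pi\sigma\tau,
\]
where $\pi$ ends with the first of these bridges, $\sigma$ is a path in $C$
from $p$ to $q$, and $\tau$ begins with the second. The components before $C$
read nothing, so all paths from $\qin$ that end with the bridge entering $C$
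have the same label $u$.

A counter is \textbf{rigid} if every cycle in $C$ has effect $0$ on it. Two
paths in $C$ with the same ends have the same effect on each rigid counter.

\begin{definition}
Let $B\in\N$. An accepting run $\pi\sigma\tau$ is \textbf{$B$-degenerate} if at
least one of the following holds.
\begin{enumerate}
\item[(a)] Some transition of $T_C$ does not occur in $\sigma$.
\item[(b)] The set $S$ of transitions occurring more than $B$ times in $\sigma$
satisfies $W(S)\ne W(T_C)$.
\item[(c)] Some counter that is not rigid has value at most $B$ throughout the
part $\sigma$ of the run, both ends included.
\end{enumerate}
\end{definition}

A $B$-degenerate run is also $B'$-degenerate for all $B'\ge B$.

\begin{proposition}\label{prop-degenerate}
If for some $B$ all accepting runs are $B$-degenerate, then $L(V)$ is a finite
union of languages of nets of weight less than $\mu(V)$.
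\end{proposition}

\begin{proof}
Let $\delta$ be the dimension of $C$. We define three finite families of nets,
changing only $C$ and its two bridges. Each new transition is a copy of an old
one, with the same label and effect.

(a) For each $t\in T_C$, delete $t$. The component $C$ is replaced by
components of dimension at most $\delta$, with fewer transitions in total.

(b) For each $S\subseteq T_C$ with $W(S)\ne W(T_C)$, replace $C$ by
$C\times\{0,\ldots,B|T_C|\}$. Transitions in $S$ preserve the second
coordinate, and the other transitions of $T_C$ increase it by one. Every cycle
in the new part projects to a cycle over $S$. So the new components have
dimension less than $\delta$.

(c) For each counter $i$ that is not rigid, replace $C$ by
$C\times\{0,\ldots,B\}$, where a copy of $t$ adds $\Delta(t)(i)$ to the second
coordinate. Every cycle in the new part has effect $0$ on $i$. Since some cycle
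of $C$ does not, the new components again have dimension less than $\delta$.

In (b) and (c), there is a copy of the entering bridge to each copy of $p$, and
a copy of the leaving bridge from each copy of $q$.

In all three cases $n_\delta$ decreases and the $n_j$ with $j>\delta$ are
unchanged, so the weight decreases. Accepting runs of the new nets project to
accepting runs of $V$. Conversely, a run of $V$ satisfying (a), (b) or (c) lifts
to a net of the corresponding family. In (b) the second coordinate counts the
uses of transitions outside $S$, and in (c) it records the value of the counter
$i$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop-commute}
Suppose that $L(V)$ has no fork, and that for every $B$ some accepting run is
not $B$-degenerate. Then $\lambda(c)\lambda(c')=\lambda(c')\lambda(c)$ for all
cycles $c,c'$ at $p$.
\end{proposition}

\begin{proof}
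We show that $cc'$ and $c'c$, each preceded by the same suitable cycle, can be
executed in any order and any number of times on first entering $C$.

\medskip\noindent\emph{Step 1: a sequence of runs.}
For $n\ge1$, choose an accepting run $\pi_n\sigma_n\tau_n$ that is not
$n$-degenerate. Let $\sigma_n$ lead from $(p,x_n)$ to $(q,y_n)$. Passing to a
subsequence and renumbering preserves the fact that the $n$th run is not
$n$-degenerate.

Apply Lemma~\ref{lem-amalg} to the runs $\pi_n$, in the part of $V$ that ends
with the bridge entering $C$. Apply it again to the runs $\tau_n$, in the
reverse of the part that begins with the bridge leaving $C$. Passing to a
further subsequence, we may also assume that each coordinate of $x_n$, of $y_n$
and of $\varphi(\sigma_n)$ is either constant or strictly increasing in $n$.
Let $I$, $J$ and $S$ be the respective sets of increasing coordinates. Put
\[
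x=x_1,\quad y=y_1,\quad e=x_2-x_1,\quad f=y_2-y_1,\quad
\theta=\varphi(\sigma_2)-\varphi(\sigma_1).
\]
The vectors $e,f,\theta$ are nonnegative, with supports $I,J,S$, and
$\Delta(\theta)=f-e$. The vector $\theta$ is a circulation, that is, at each
state its inflow equals its outflow. We have the following facts.
\begin{enumerate}
\item[(i)] For every $m\in\N$ there are a run with label $u$ from $(\qin,0)$ to
$(p,x+me)$, and a run from $(q,y+mf)$ to $(\qout,0)$.
\item[(ii)] $W(S)=W(T_C)$.
\item[(iii)] Every path in $C$ starting at $p$ is enabled at $x$ on all rigid
counters.
\end{enumerate}
Fact (i) is the conclusion of Lemma~\ref{lem-amalg}. For (ii), note that when
$n$ is large, every transition occurring more than $n$ times in $\sigma_n$
belongs to $S$. For (iii), the value of a rigid counter along such a path
depends only on the current state, and the run $\sigma_1$ visits every state of
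$C$.

\medskip\noindent\emph{Step 2: two pumping cycles.}
Let $H$ be the set of non-rigid counters outside $I$. Consider $C$ as a net
with the counters in $I$ deleted. In this net all the $\sigma_n$ are runs from
the same configuration, and along $\sigma_n$ every counter in $H$ exceeds $n$
at some moment. By Lemma~\ref{lem-KM}, some run from this configuration makes
all counters in $H$ as large as we wish. Follow it by a shortest path back to
$p$. We obtain a cycle $\gamma$ at $p$ such that, for every non-rigid counter
$i\notin I$,
\[
\gamma\text{ is enabled at $x$ on $i$,}\quad\text{and}\quad
\Delta(\gamma)(i)\ge1.
\]
The same argument in the reverse of $C$ gives a cycle $\gamma'$ at $q$ such
that, for every non-rigid counter $i\notin J$, we have
$\Delta(\gamma')(i)\le-1$, and the counter $i$ stays nonnegative along
$\gamma'$ when it ends with the value $y(i)$.

Given the cycles $c,c'$, put
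\[
\beta_1=\gamma^Kcc',\qquad \beta_2=\gamma^Kc'c.
\]
These cycles have the same effect $b$. We take $K$ so large that, for every
non-rigid $i\notin I$, both are enabled at $x$ on $i$, and $b(i)\ge1$.

\medskip\noindent\emph{Step 3: a compensating cycle.}
Let $h$ be a cycle at $p$ containing every transition of $T_C$. The vector
$b+\Delta(h)+\Delta(\gamma')$ belongs to $W(T_C)$. By (ii), there are an
integer $s\ge1$ and an integer combination $\chi$ of Parikh vectors of cycles
over $S$ such that
\[
\Delta(\chi)=s\,\bigl(b+\Delta(h)+\Delta(\gamma')\bigr).
\]
Choose an integer $\ell\ge1$ so large that $\ell\theta-\chi\ge0$ and that the
vectors
\[
a=\ell e+sb,\qquad a'=\ell f-s\Delta(\gamma')
\]
are at least $1$ on every non-rigid counter. The first requirement can be met
because $\theta$ is positive on $S$ and $\chi$ vanishes outside $S$. For $a$,
use $e(i)\ge1$ when $i\in I$, and $b(i)\ge1$ when $i\notin I$. For $a'$, argue
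in the same way with $J$.

The vector $s\varphi(h)+\ell\theta-\chi$ is an integer circulation which is
positive on all of $T_C$. By Euler's theorem it is the Parikh vector of a cycle
$\eta$ at $p$. Its effect is
\[
\Delta(\eta)=\ell(f-e)-sb-s\Delta(\gamma')=a'-a.
\]

\medskip\noindent\emph{Step 4: the runs.}
Let $D\ge1$ be such that no prefix of $\beta_1$, $\beta_2$, $\eta$ or $\gamma'$
lowers a counter by more than $D$. Let $k\ge D$, and let
$j_1,\ldots,j_{sk}\in\{1,2\}$ be arbitrary. Consider the path
\begin{equation}\label{eq-run}
\beta_{j_1}\cdots\beta_{j_{sk}}\ \ \eta^k\ \ \sigma_1\ \ (\gamma')^{sk}
\end{equation}
from $p$ to $q$, started at $x+k\ell e$. After its four parts, the counters
hold, respectively,
\[
x+ka,\qquad x+ka',\qquad y+ka',\qquad y+k\ell f.
\]
We claim that (\ref{eq-run}) is a run. On rigid counters it is enabled by
(iii). Let $i$ be a non-rigid counter. In the first, second and fourth parts,
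the values of $i$ between consecutive cycles form an arithmetic progression. So
if such a part begins and ends with values at least $k$, it is enabled on $i$.
This covers the second part, the first part when $i\in I$, and the fourth part
when $i\in J$.

If $i\notin I$, each cycle of the first part starts with a value at least
$x(i)$, and so is enabled on $i$ by Step 2. If $i\notin J$, each cycle of the
fourth part ends with a value at least $y(i)$, and Step 2 applies again. The
third part is enabled on $i$ because $a'(i)\ge0$. This proves the claim.

By (i), with $m=k\ell$, the run (\ref{eq-run}) extends to an accepting run whose
label begins with $u\lambda(\beta_{j_1})\cdots\lambda(\beta_{j_{sk}})$. Since
$k$ may be arbitrarily large, every word in
$u\{\lambda(\beta_1),\lambda(\beta_2)\}^*$ is a prefix of a word of $L(V)$. The
words $\lambda(\beta_1)$ and $\lambda(\beta_2)$ have equal length, and $L(V)$
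has no fork. Hence they are equal, which gives
$\lambda(c)\lambda(c')=\lambda(c')\lambda(c)$.
\end{proof}

\begin{corollary}\label{cor-lasso}
Under the hypotheses of Proposition~\ref{prop-commute}, there is a nonempty
word $z$ such that the label of every path from $\qin$ to a state of $C$ is a
prefix of $uz^\omega$.
\end{corollary}

\begin{proof}
Since $C$ is visible, some cycle at $p$ has a nonempty label. Let $z$ be the
primitive root of this label. Nonempty words that commute have the same
primitive root \cite{Lothaire}, so the label of every cycle at $p$ is a power
of $z$. Every path in $C$ that starts at $p$ extends to such a cycle.
\end{proof}

\subsection{The bound}

\begin{theorem}\label{thm-weight}
If $L(V)$ has no fork, then $L(V)\in\cD_{\mu(V)}$.
\end{theorem}

\begin{proof}
We use induction on $\mu(V)$. If $\mu(V)=0$, then $L(V)$ is finite. Suppose
that $\mu(V)>0$. All nets considered below accept subsets of $L(V)$, so their
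languages have no fork. By Lemmas~\ref{lem-chain} and~\ref{lem-D} and the
induction hypothesis, we may assume that $V$ is a chain. Let $C$ be its first
visible component.

Case 1. For some $B$, all accepting runs are $B$-degenerate. By
Proposition~\ref{prop-degenerate} and the induction hypothesis, $L(V)$ is a
finite union of languages in classes $\cD_\beta$ with $\beta<\mu(V)$. Now apply
Lemma~\ref{lem-D}.

Case 2. There is no such $B$. Let $\xi=uz^\omega$ be the infinite word given by
Corollary~\ref{cor-lasso}. If $v$ is not a prefix of $\xi$, then no path from
$\qin$ to a state of $C$ has its label in $v\Sigma^*$. By
Lemma~\ref{lem-cone}, the cone $L(V)_v$ is accepted by a net $V_v$ with
$\mu(V_v)<\mu(V)$, and by induction it belongs to $\cD_{\mu(V_v)}$. Thus
$F=\{\xi\}$ shows that $L(V)\in\cD_{\mu(V)}$.
\end{proof}

\begin{corollary}\label{cor-rank}
Let $V$ be a net of geometric dimension $g$. Then $L(V)$ is scattered if and
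only if it has no fork. In that case its Hausdorff rank is at most
$\mu(V)<\omega^{g+1}$. If $L(V)$ is well-ordered, then
\[
\ot(L(V))<\omega^{\mu(V)+1}<\omega^{\omega^{g+1}}.
\]
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm-weight} with Lemmas~\ref{lem-fork}, \ref{lem-D}
and~\ref{lem-rank}.
\end{proof}

A similar bound holds inside languages that are not scattered. For context-free
languages, the corresponding result is due to Carayol and \'Esik \cite{CE}.

\begin{corollary}
For any net $V$, every scattered interval of $L(V)$ has Hausdorff rank at most
$\mu(V)+1$.
\end{corollary}

\begin{proof}
Suppose that the closed interval $[w,w']$ of $L(V)$ is scattered, and let
$n>|w|,|w'|$. A cone $L(V)_v$ with $|v|=n$ is convex and contains neither $w$
nor $w'$, so it is contained in $[w,w']$ or disjoint from it. Thus $[w,w']$ is
the union of a finite set and finitely many scattered cones. By
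Lemma~\ref{lem-cone} and Theorem~\ref{thm-weight}, it belongs to
$\cD_{\mu(V)}$. Any scattered interval is a $\Z$-indexed sum of subsets of such
closed intervals.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm-main}
For each $d\ge0$, an ordinal is the order type of the language of a $d$-counter
net if and only if it is less than $\omega^{\omega^{d+1}}$. Every scattered
language of a $d$-counter net has Hausdorff rank less than $\omega^{d+1}$, and
no smaller bound holds. An ordinal is a Petri net ordinal if and only if it is
less than $\ooo$.
\end{theorem}

\begin{proof}
The upper bounds follow from Corollary~\ref{cor-rank}, since $g\le d$. By
Proposition~\ref{prop-lower}, all ordinals less than $\omega^{\omega^{d+1}}$
occur. They include $\omega^\alpha$ for each $\alpha<\omega^{d+1}$, and this
ordinal has rank at least $\alpha$ by Lemma~\ref{lem-rank}. Finally,
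$\sup_d\omega^{\omega^{d+1}}=\ooo$.
\end{proof}

\section{Conclusion}\label{sec-conclude}

Petri nets and context-free grammars define incomparable classes of languages,
but by Theorem~\ref{thm-main} and \cite{EI} they define the same ordinals. For
nets, each additional counter gives new ones. The ordinal
$\omega^{\omega^{d+1}}$ is obtained with $d+1$ counters, and it is not obtained
by any net of geometric dimension at most $d$, however many counters and silent
transitions that net has.

Our proof does not decide which of the two cases of Theorem~\ref{thm-weight}
holds, and it refers to infinitely many cones. \'Esik \cite{Esik} showed that it
is decidable whether a context-free language is scattered, and whether it is
well-ordered. We leave the same questions open for Petri net languages, along
with the problem of computing the order type.

Finally, one may ask what happens when a stack and counters are combined.
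Consider the grammar
\[
S\to 1\,[+]\,S\mid 0X,\qquad X\to0\mid1XY,\qquad Y\to0\mid1\,[-]\,X\,[+],
\]
where $[+]$ and $[-]$ are silent operations on one nonnegative counter,
executed from left to right, starting from zero. When the counter holds $c$,
the nonterminal $X$ generates a language of type $\omega^{\omega^c}$. So $S$
generates a language of type $\ooo$, which is beyond the reach of either device
alone. What is the least ordinal that is not the order type of a pushdown Petri
net language?

\section*{Appendix}

We prove Lemma~\ref{lem-amalg}, following \cite{Jancar,Leroux}. Regard a run as
a word of pairs $(t,z)$, where $t$ is a transition and $z$ is the counter vector
just before it is taken. Order the pairs by $(t,z)\le(t',z')$ if $t=t'$ and
$z\le z'$. By Dickson's lemma and Higman's lemma \cite{Higman}, the given
sequence of runs has an infinite subsequence in which the final vectors are
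nondecreasing and each run embeds in all later ones as a subword, with each
pair sent to a pair at least as large.

Let $\rho=t_1\cdots t_m$ and $\rho'$ be two runs of this subsequence, in this
order, with final vectors $x\le x'$. Let $z_0=0,z_1,\ldots,z_m=x$ be the counter
vectors along $\rho$. The embedding gives a factorization
\[
\rho'=c_0\,t_1\,c_1\cdots t_m\,c_m,
\]
in which $t_j$ is taken at a vector $z_{j-1}+e_j$ with $e_j\ge0$. Put $e_0=0$
and $e_{m+1}=x'-x$. Each $c_j$ is a cycle, and it is a run from $z_j+e_j$ to
$z_j+e_{j+1}$.

For every $k$, the cycle $c_j^k$ is a run from $z_j+ke_j$ to $z_j+ke_{j+1}$.
Indeed, after $i<k$ copies of $c_j$, the counters hold
\[
z_j+(k-i)e_j+ie_{j+1}\ \ge\ z_j+e_j,
\]
so the next copy is enabled. Also, $t_j$ leads from $z_{j-1}+ke_j$ to
$z_j+ke_j$. Hence
\[
c_0^k\,t_1\,c_1^k\cdots t_m\,c_m^k
\]
is a run from $(r,0)$ to $(p,x+k(x'-x))$. \qed

\end{document}
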